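\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\E}{\mathbb E}
\newcommand{\Lg}{\Delta_\gamma}

\begin{document}

\title{From H\"older's inequality to action decay:\\
a short proof for the Kolmogorov-Fokker-Planck flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dolbeault, Nazaret and Savar\'e on
the decay of the action $\int|w|^2/h(\rho)\,d\gamma$ along the
Kolmogorov-Fokker-Planck (KFP) flow, including its dissipation term and
measure valued data. One application of H\"older's inequality removes both
the mobility $h$ and the density $\rho$ from the computation, so that neither
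the data nor $h$ have to be approximated. The contraction of the weighted
Wasserstein distance and the evolution variational inequality are then derived
from the definition of the distance alone.
\end{abstract}

\noindent{\small\textbf{Key words.} Action functional, Concave mobility,
Gradient flows, Kolmogorov-Fokker-Planck equation

\noindent\textbf{AMS subject classifications.} 26D10, 35Q84, 49Q22}

\section{Setting of the problem}

Consider first the Ornstein-Uhlenbeck equation
$\partial_t\rho=\Delta\rho-x\cdot D\rho$ in $\Rd$. Its solution operator
$S_t$ is an average which preserves the Gaussian measure $\gamma$, and the
gradient of a solution evolves by $R_t=e^{-t}S_t$. If $h$ is positive and
concave, the Cauchy-Schwarz and Jensen inequalities give, for any density
$\rho$ and any vector field $w$,
\begin{equation}\label{eq:model}
e^{2t}\,|R_tw|^2\le S_t\big(h(\rho)\big)\,S_t\Big(\frac{|w|^2}{h(\rho)}\Big)
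\le h(S_t\rho)\,S_t\Big(\frac{|w|^2}{h(\rho)}\Big)\,.
\end{equation}
Hence the \emph{action} $\int|w|^2/h(\rho)\,d\gamma$ decays at least like
$e^{-2t}$. Nothing has been differentiated, so nothing has to be regularized.

The main estimate of Dolbeault, Nazaret and Savar\'e
\cite[Theorems 2.1 and 6.1]{DNS12} says more. It holds for general convex
potentials, and when a higher power of $h$ is concave it contains a
dissipation term which controls $Dw$. They deduce from it that the KFP
equation is the gradient flow of a whole family of entropies, each for its
own transport distance \cite[Theorems 7.1 and 7.2]{DNS12}. Their proof
differentiates the action and bounds the Hessian of
$(\rho,w)\mapsto|w|^2/h(\rho)$ from below. This calls for truncations of the
data, a smoothing of $h$, a relaxation theorem, and moment estimates for
measure valued solutions. The gradient flow property needs two further
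approximations, the stability of the distances under them, and the chain rule
in the Wasserstein space.

We prove these four theorems without any of those steps. The point is that
\eqref{eq:model} has an $L^p$ version whose middle term depends on neither $h$
nor $\rho$, and that the dissipation term is already contained in the gap of
its first inequality. As this gap is nonnegative, Fatou's lemma extracts it
with no integrability to check. What we use instead are It\^o's formula and
two textbook facts on linear equations, stated in Section~\ref{sec:flow}. The
upper bound on the Hessian of the potential and the moment conditions of
\cite{DNS12} are not needed.

\medskip
Several ingredients come from earlier work. For $w=D\rho$, the argument
\eqref{eq:model} is the usual semigroup proof of the logarithmic Sobolev and
Beckner inequalities: see \cite{BGL} and Chafa\"\i\ \cite{Chafai}. The
quantity $(S_tf^p)^{2/p}$ is familiar from the same subject \cite{Beckner,BG}.
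The Feynman-Kac representation and the domination of $R_t$ are classical; see
\cite{HSU} for domination and \cite{ABJ} for the intertwining with gradients.
The closest later work that we know is by Bolley, Gentil and Guillin
\cite{BGG}, who obtain contraction estimates for distances of this type by
semigroup methods, with a different refinement when $h$ is a power. The
differential approach is pursued in \cite[Example 2.5]{AMS} and in
\cite{Murai}. We have not seen the dissipation term of \cite{DNS12} derived
from H\"older's inequality elsewhere.

To pass from the action to the distance we deform paths by the flow, as
\cite{DNS12} does. This method is due to Otto and Westdickenberg \cite{OW} and
to Daneri and Savar\'e \cite{DS}; our contribution there is only a direct
justification, by a cut-off of Caccioppoli type. For $h(r)=r$, the exponential
change of time and the integrated inequality \eqref{eq:intEVI} below are
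known: see \cite{AGS15,AES}.

\section{Definitions, strategy and main results}

Let $V:\Rd\to\mathbb R$ be smooth, with $D^2V\ge\lambda\,\mathsf I$ for some
$\lambda\ge0$ and $e^{-V}$ integrable. After adding a constant to $V$,
$\gamma:=e^{-V}dx$ is a probability measure. A measure $\rho\,\gamma$ is
identified with its density $\rho$. The \emph{mobility}
$h:[0,\infty)\to[0,\infty)$ is continuous, concave, and positive on
$(0,\infty)$. It is therefore nondecreasing, and $h(r)\le C_h(1+r)$ for some
constant $C_h$.

\medskip\noindent\textbf{The action.}
Set $\phi(\rho,w):=|w|^2/h(\rho)$, with $0/0=0$, and
$\Phi(\rho,w):=\int\phi(\rho,w)\,d\gamma$. For a nonnegative Radon measure
with Lebesgue decomposition $\mu=\rho\,\gamma+\mu^\perp$, let
\[
h[\mu]:=h(\rho)\,\gamma+h^\infty\mu^\perp\,,\qquad
h^\infty:=\lim_{r\to\infty}h(r)/r\,.
\]
The extension of $\Phi$ to measures given in \cite{DNS09,DNS12} can be written
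as
\[
\Phi(\mu,\nu):=\int|v|^2\,dh[\mu]\quad\text{if }\nu=v\,h[\mu]\,,\qquad
\Phi(\mu,\nu):=\infty\quad\text{if }\nu\not\ll h[\mu]\,.
\]
If $h(r)\le ar+b$ for all $r\ge0$, then $h[\mu]\le a\mu+b\gamma$. In
particular, by the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CS}
\Big(\int\chi\,d|\nu|\Big)^2\le C_h\,\Phi(\mu,\nu)\int\chi^2\,d(\mu+\gamma)
\end{equation}
for any Borel function $\chi\ge0$, whenever $\Phi(\mu,\nu)<\infty$.

\medskip\noindent\textbf{The KFP flow and the main estimate.}
With $\Lg:=\Delta-DV\cdot D$ and $A:=\Lg-D^2V$, let $S_t$ and $R_t$ be the
semigroups of
\begin{equation}\label{eq:KFP}
\partial_t\rho_t=\Lg\rho_t\qquad\text{and}\qquad\partial_tw_t=Aw_t\,.
\end{equation}
They act on finite measures as explained in Section~\ref{sec:flow}. Fix
$\beta\in[0,1)$ such that
\begin{equation}\label{eq:beta}
h^q\ \text{is concave},\qquad q:=\frac{1+\beta}{1-\beta}\,.
\end{equation}
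The value $\beta=0$ is always allowed. Since
$(h^q)''=\frac q{1-\beta}\,h^{q-2}\,[(1-\beta)\,h\,h''+2\beta\,(h')^2]$ as
measures on $(0,\infty)$, this is exactly the hypothesis of
\cite[Theorem 6.1]{DNS12}.

\begin{theorem}[Action decay]\label{thm:action}
Let $\mu$ be a finite nonnegative measure and $\nu$ a finite vector measure
with $\Phi(\mu,\nu)<\infty$. Set $\rho_t=S_t\mu$ and $w_t=R_t\nu$. Then
$t\mapsto e^{2\lambda t}\,\Phi(\rho_t,w_t)$ is nonincreasing on $[0,\infty)$
and, for all $t\ge0$,
\begin{equation}\label{eq:main}
\Phi(\rho_t,w_t)+2\beta\sum_{i=1}^d\int_0^te^{2\lambda(s-t)}\,
\Phi(\rho_s,\partial_iw_s)\,ds\le e^{-2\lambda t}\,\Phi(\mu,\nu)\,.
\end{equation}
\end{theorem}

The monotonicity is the inequality $\frac d{dt}\Phi+2\lambda\Phi\le0$ of
\cite[Theorem 2.1]{DNS12}, while \eqref{eq:main} is the estimate of
\cite[Theorem 6.1 and Corollary 6.2]{DNS12}. Both come from the chain
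\begin{equation}\label{eq:chain}
e^{2\lambda\tau}\,|R_\tau w|^2\ \le\ \big(S_\tau|w|^p\big)^{2/p}\ \le\
h(S_\tau\rho)\,S_\tau\big(\phi(\rho,w)\big)\,,\qquad p:=1+\beta\,.
\end{equation}
Comparing its two ends gives the monotonicity. The gap in its first inequality
is at least $2\beta\,\tau\,|Dw|^2+o(\tau)$, which gives the dissipation term.

\medskip\noindent\textbf{The distance and the gradient flow.}
An \emph{admissible path} is a distributional solution of
$\partial_s\mu_s+\nabla\cdot\nu_s=0$, where $(\mu_s)_{s\in[0,1]}$ is a
weakly$^*$ continuous family of nonnegative Radon measures and $(\nu_s)$ is a
Borel family of vector measures with $\int_0^1|\nu_s|(K)\,ds<\infty$ for every
compact set $K$. Following \cite{DNS09}, set
\[
W_h^2(\sigma,\mu):=\inf\Big\{\int_0^1\Phi(\mu_s,\nu_s)\,ds\ :\
(\mu_s,\nu_s)\text{ admissible},\ \mu_0=\sigma,\ \mu_1=\mu\Big\}\,.
\]
The \emph{entropy} is $\Psi(\mu):=\int\psi(\rho)\,d\gamma$ if
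$\mu=\rho\,\gamma$, and $+\infty$ otherwise, where $\psi''=1/h$ and
$\psi(1)=\psi'(1)=0$. The function $\psi$ is convex, and it is superlinear
because $h(r)\le C_h(1+r)$. Hence $\Psi$ is lower semicontinuous for the weak
convergence of probability measures \cite[Lemma 9.4.3]{AGS}.

\begin{theorem}[Contraction and gradient flow]\label{thm:EVI}
Let $\mu$ and $\sigma$ be probability measures with $W_h(\mu,\sigma)<\infty$.
Then
\begin{equation}\label{eq:contraction}
W_h(S_t\mu,S_t\sigma)\le e^{-\lambda t}\,W_h(\mu,\sigma)\qquad\forall\,t\ge0\,.
\end{equation}
If moreover $\Psi(\sigma)<\infty$, then $W_h(S_t\mu,\sigma)$ is finite and,
with $d^+/dt$ the upper right derivative,
\begin{equation}\label{eq:EVI}
\frac12\,\frac{d^+}{dt}W_h^2(S_t\mu,\sigma)+\frac\lambda2\,W_h^2(S_t\mu,\sigma)
\le\Psi(\sigma)-\Psi(S_t\mu)\qquad\forall\,t\ge0\,.
\end{equation}
\end{theorem}

This contains \cite[Theorems 7.1 and 7.2]{DNS12}; see Remark~\ref{rem:EVI}.

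\section{The two linear flows}\label{sec:flow}

The mobility plays no role in this section. We rely on the following standard
facts.
\begin{itemize}
\item[(F1)] The operators $\Lg$ and $A$, defined on $C_c^\infty$, are
nonpositive and essentially self-adjoint in $L^2_\gamma$; their closures
generate $S_t$ and $R_t$. If $B$ is a Brownian motion, the equation
$X_t^x=x-\int_0^tDV(X_s^x)\,ds+\sqrt2\,B_t$ has a global solution, and
$S_tf(x)=\E f(X_t^x)$. In particular $S_t$ is an average which preserves
$\gamma$. See \cite[Section 2]{ABJ} and \cite{BGL}.
\item[(F2)] A distributional solution of either equation in \eqref{eq:KFP} is
smooth on $(0,\infty)\times\Rd$, and each of its $C^k$ norms on a compact set
is bounded by a constant times its $L^1$ norm on a compact neighborhood. A
nonnegative solution of the scalar equation which vanishes at a point vanishes
at all earlier times. These are the interior regularity and the strong maximum
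principle for the heat operator with smooth lower order terms
\cite{Eidelman,Friedman}.
\end{itemize}

For a fixed Brownian path, $X_t^x-\sqrt2\,B_t$ solves an ordinary differential
equation. So $X_t^x$ is $C^1$ in $x$, and its Jacobian matrix satisfies
$\dot J_t=-D^2V(X_t^x)\,J_t$, $J_0=\mathsf I$. Since
$D^2V\ge\lambda\,\mathsf I$, the operator norm of $J_t$ is at most
$e^{-\lambda t}$.

\begin{lemma}[Feynman-Kac formula]\label{lem:FK}
We have $R_tw(x)=\E\big[J_t^{\mathsf T}w(X_t^x)\big]$ for $w\in L^2_\gamma$.
Consequently
\begin{equation}\label{eq:dom}
|R_tw|\le e^{-\lambda t}\,S_t|w|\,,\qquad\text{and}\qquad
DS_t\zeta=R_tD\zeta\quad\forall\,\zeta\in C_c^\infty\,.
\end{equation}
\end{lemma}

\begin{proof}
Call $T_tw$ the expectation. The bound on $J_t$ and the chain rule give
\eqref{eq:dom} for $T_t$, so $T_t$ is a contraction of $L^2_\gamma$. By
It\^o's formula,
\begin{equation}\label{eq:Ito}
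T_t\xi=\xi+\int_0^tT_sA\xi\,ds\qquad\forall\,\xi\in C_c^\infty(\Rd;\Rd)\,.
\end{equation}
By (F1) this extends to all $\xi$ in the domain of $A$. For such $\xi$, the
map $s\mapsto T_sR_{t-s}\xi$ has zero derivative. Hence $T_t=R_t$.
\end{proof}

From now on, $S_t$ and $R_t$ are defined pointwise by these expectations. They
are contractions of $L^1_\gamma$, and they turn bounded continuous data into
bounded continuous functions of $(t,x)$. Being symmetric, they extend to
finite measures by transposition:
\[
\int f\,d(S_t\mu):=\int S_tf\,d\mu\,,\qquad
\int\xi\cdot d(R_t\nu):=\int R_t\xi\cdot d\nu\qquad\forall\,f,\ \xi\in C_b\,.
\]
These extensions are weakly continuous, so they agree with those of
\cite{DNS12}. The mass of $\mu$ is preserved, and \eqref{eq:dom} becomes
$|R_t\nu|\le e^{-\lambda t}S_t|\nu|$. By \eqref{eq:Ito} and its scalar version
$\partial_tS_t\zeta=S_t\Lg\zeta$, the measures $S_t\mu$ and $R_t\nu$ solve
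\eqref{eq:KFP} in the sense of distributions. By (F2) they have smooth
densities for $t>0$, with $S_t\mu>0$ if $\mu$ is nonnegative and nonzero, and
\begin{equation}\label{eq:local}
\|S_\cdot\,\mu\|_{C^2(K)}+\|R_\cdot\,\nu\|_{C^1(K)}
\le C_K\,\big(\mu(\Rd)+|\nu|(\Rd)\big)
\end{equation}
for every compact set $K\subset(0,\infty)\times\Rd$.

\section{Decay of the action}

\begin{lemma}[Elimination of the mobility]\label{lem:Holder}
Let $\rho\ge0$ and $w$ be in $L^1_\gamma$, with $\Phi(\rho,w)<\infty$. Then
\eqref{eq:chain} holds almost everywhere, for each $\tau>0$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:dom}, since $p\ge1$. For the
second, write $|w|^p=\phi^{p/2}\,h(\rho)^{p/2}$ and note that $p/(2-p)=q$.
H\"older's inequality, followed by Jensen's inequality for the concave
function $h^q$, gives
\[
\big(S_\tau|w|^p\big)^{2/p}\le\big(S_\tau(h(\rho)^q)\big)^{1/q}\,S_\tau\phi
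\le h(S_\tau\rho)\,S_\tau\phi\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
If $\mu=0$ and $h(0)=0$, then $\nu=0$ and there is nothing to prove. Otherwise
$h(\rho_t)>0$ everywhere for $t>0$. Let
$F(t):=e^{2\lambda t}\,\Phi(\rho_t,w_t)$.

\smallskip\noindent\textbf{Step 1: monotonicity.}
If the data are densities, divide \eqref{eq:chain} by $h(S_\tau\rho)$ and
integrate: this gives $F(\tau)\le F(0)$. For measures, write $\nu=v\,m$ with
$m=h[\mu]$. Every affine majorant $ar+b$ of $h$ gives
$S_\tau m\le a\rho_\tau+b$, so $S_\tau m\le h(\rho_\tau)$. Apply $S_\tau$ to
$2|\nu|\le c\,m+c^{-1}|v|^2m$ and optimize in $c>0$ at each point. We get
\[
e^{2\lambda\tau}\,|w_\tau|^2\le\big(S_\tau|\nu|\big)^2
\le h(\rho_\tau)\,S_\tau\big(|v|^2m\big)\,,
\]
and again $F(\tau)\le F(0)$. By the semigroup property, $F$ is nonincreasing.

\smallskip\noindent\textbf{Step 2: the dissipation term.}
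Fix $t>0$ at which $F$ is differentiable. Write $w=w_t$, $u=|w|$ and
\[
N_\tau:=(S_\tau u^p)^{2/p}-e^{2\lambda\tau}\,|w_{t+\tau}|^2\,.
\]
Lemma~\ref{lem:Holder}, applied to $(\rho_t,w_t)$, shows that $N_\tau\ge0$
almost everywhere and that
\begin{equation}\label{eq:gap}
e^{2\lambda t}\int\frac{N_\tau}{h(\rho_{t+\tau})}\,d\gamma\le F(t)-F(t+\tau)\,.
\end{equation}
Let $x$ be a point with $u(x)>0$. Choose $f\in C_c^\infty$ with
$0\le f\le u^p$ and $f=u^p$ near $x$. At $x$ we have
$S_\tau u^p\ge S_\tau f=u^p+\tau\,\Lg u^p+o(\tau)$, and
\[
\tfrac2p\,u^{2-p}\,\Lg u^p=\Lg u^2-2(2-p)\,|Du|^2
=2\,w\cdot\Lg w+2\,|Dw|^2-2(1-\beta)\,|Du|^2\,,
\]
where $|Dw|^2=\sum_i|\partial_iw|^2$. On the other hand, the derivative of
$e^{2\lambda\tau}|w_{t+\tau}|^2$ at $\tau=0$ is
$2\lambda|w|^2+2\,w\cdot Aw\le2\,w\cdot\Lg w$. Subtracting and using
$|Du|\le|Dw|$, we find
\begin{equation}\label{eq:liminf}
\liminf_{\tau\downarrow0}\frac{N_\tau}\tau
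\ge2\,|Dw|^2-2(1-\beta)\,|Du|^2\ge2\beta\,|Dw|^2\qquad\text{on }\{u>0\}\,.
\end{equation}
On $\{u=0\}$ we have $Dw=0$ almost everywhere. Divide \eqref{eq:gap} by $\tau$
and apply Fatou's lemma along a sequence $\tau\downarrow0$:
\[
2\beta\,e^{2\lambda t}\sum_{i=1}^d\Phi(\rho_t,\partial_iw_t)\le-F'(t)\,.
\]
Since $F$ is nonincreasing, this holds for almost every $t$, and
$\int_0^t(-F')\,ds\le F(0)-F(t)$. This proves \eqref{eq:main}.
\end{proof}

\begin{remark}
Keeping the middle term of \eqref{eq:liminf} improves \eqref{eq:main} at no
cost: $\beta\,|Dw|^2$ can be replaced by
$|Dw|^2-(1-\beta)\,\big|D|w|\big|^2$. The variations of the direction of $w$
are thus controlled even when $\beta=0$.
\end{remark}

\section{Contraction of the distance and the gradient flow property}

Fix $t>0$, and cut-off functions $\chi_k\in C_c^\infty(\Rd)$ with
$0\le\chi_k\uparrow1$ and $|D\chi_k|\le1/k$. Let $(\mu_s,\nu_s)$ be an
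admissible path of finite action which starts at a probability measure
$\sigma$.

By \eqref{eq:CS}, the function $M_k(s):=\int\chi_k^2\,d(\mu_s+\gamma)$
satisfies $|M_k'|\le\frac2k\,(C_h\,\Phi(\mu_s,\nu_s)\,M_k)^{1/2}$. So
$\sqrt{M_k}$ varies by $O(1/k)$ on $[0,1]$, and every $\mu_s$ is a probability
measure. By \eqref{eq:CS} again, $|\nu_s|(\Rd)$ is integrable in $s$. After a
cut-off and a mollification, the continuity equation can therefore be tested
with any $C^1$ function of $(s,x)$ which is bounded together with its first
derivatives.

Let $\tau(s)$ be either $t$ or $st$, and set, for $s\in(0,1]$,
\[
\rho_s:=S_{\tau(s)}\mu_s\,,\qquad z_s:=R_{\tau(s)}\nu_s\,,\qquad
w_s:=z_s-\tau'\,D\rho_s\,.
\]
These functions are smooth in $x$ and weakly Borel in $s$, hence jointly
Borel. For $\zeta\in C_c^\infty$, take the test function $S_{\tau(s)}\zeta$.
Its derivative in $s$ is $\tau'S_{\tau(s)}\Lg\zeta$, and its gradient is
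$R_{\tau(s)}D\zeta$. After transposition we obtain, for $0<s_0<s_1\le1$,
\begin{equation}\label{eq:CE}
\int\zeta\,(\rho_{s_1}-\rho_{s_0})\,d\gamma
=\int_{s_0}^{s_1}\!\!\int\big(\tau'\rho_s\,\Lg\zeta+z_s\cdot D\zeta\big)\,d\gamma\,ds
=\int_{s_0}^{s_1}\!\!\int w_s\cdot D\zeta\,d\gamma\,ds\,.
\end{equation}
Moreover $\rho_s\to S_{\tau(0)}\sigma$ weakly as $s\downarrow0$. In view of
\eqref{eq:CS}, $(\rho_s,w_s)$ is thus an admissible path from
$S_{\tau(0)}\sigma$ to $S_t\mu_1$ as soon as its action is finite. Finally,
Theorem~\ref{thm:action} gives
\begin{equation}\label{eq:z}
\Phi(\rho_s,z_s)\le e^{-2\lambda\tau(s)}\,\Phi(\mu_s,\nu_s)\,.
\end{equation}

\begin{lemma}[Action and entropy of the deformed path]\label{lem:entropy}
Let $\tau(s)=st$. Assume that $\Psi(\sigma)<\infty$ and that $\mu_s=\sigma$
for $s\le\varepsilon$, for some $\varepsilon\in(0,1)$. Then
\[
\int_0^1\Phi(\rho_s,w_s)\,ds+2t\,\Psi(\rho_1)
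\le\int_0^1\Phi(\rho_s,z_s)\,ds+2t\,\Psi(\sigma)\,.
\]
\end{lemma}

\begin{proof}
For $r\ge0$, define
\[
g_n(r):=\min\{1/h(r),\,(n-r)_+\}\,,\qquad
\eta_n(r):=\int_r^\infty(y-r)\,g_n(y)\,dy\,.
\]
Then $\eta_n$ is bounded and $\eta_n''=g_n\le n$. Since $g_n$ is nonincreasing
and vanishes beyond $n$, we also have $|\eta_n'|\le n\,g_n$.

Fix $\delta\in(0,\varepsilon)$. By \eqref{eq:local}, the $C^1$ norm of $w_s$
on any ball is integrable over $s\in[\delta,1]$. So \eqref{eq:CE} shows that,
for every $x$, the map $s\mapsto\rho_s(x)$ is absolutely continuous on
$[\delta,1]$, with $\partial_s\rho_s=-e^V\,\nabla\cdot(e^{-V}w_s)$. Multiply
by $\chi_k^2\,\eta_n'(\rho_s)$ and integrate by parts:
\[
\int\chi_k^2\,\big(\eta_n(\rho_1)-\eta_n(\rho_\delta)\big)\,d\gamma
=\int_\delta^1\!\!\int\big(\chi_k^2\,g_n(\rho)\,D\rho\cdot w
+2\,\chi_k\,\eta_n'(\rho)\,D\chi_k\cdot w\big)\,d\gamma\,ds\,.
\]
Since $z=w+t\,D\rho$, we have $2t\,D\rho\cdot w\le|z|^2-|w|^2$. The last term
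of the integrand is at most
$\frac nk\,\big(\chi_k^2\,g_n(\rho)\,|w|^2+n\big)$. Therefore
\begin{multline*}
\Big(1-\frac{2tn}k\Big)\int_\delta^1\!\!\int\chi_k^2\,g_n(\rho)\,|w|^2\,d\gamma\,ds
+2t\int\chi_k^2\,\big(\eta_n(\rho_1)-\eta_n(\rho_\delta)\big)\,d\gamma\\
\le\int_0^1\Phi(\rho_s,z_s)\,ds+\frac{2tn^2}k\,.
\end{multline*}
Let $k\to\infty$. Since $\rho_1$ and $\rho_\delta$ have the same mass, we may
then replace $\eta_n$ by $\psi_n(r):=\int_1^r(r-y)\,g_n(y)\,dy$, which differs
from it by an affine function. We have $0\le\psi_n\uparrow\psi$ and
$g_n\uparrow1/h$. As $\rho_\delta=S_{\delta t}\sigma$, Jensen's inequality
gives $\int\psi_n(\rho_\delta)\,d\gamma\le\Psi(\sigma)$. The result follows by
monotone convergence as $n\uparrow\infty$ and $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EVI}]
Take an admissible path from $\sigma$ to $\mu$ with finite action
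$\mathcal A$. With $\tau(s)=t$ we have $w=z$, so \eqref{eq:z} gives
$W_h^2(S_t\sigma,S_t\mu)\le e^{-2\lambda t}\mathcal A$. This proves
\eqref{eq:contraction}.

Now assume that $\Psi(\sigma)<\infty$, and replace the path by
$(\mu_{\theta(s)},\theta'(s)\,\nu_{\theta(s)})$, where
\[
\theta(s):=\frac1{c_\varepsilon}\int_\varepsilon^{\max(s,\varepsilon)}
e^{2\lambda tr}\,dr\,,\qquad
c_\varepsilon:=\int_\varepsilon^1e^{2\lambda tr}\,dr\,.
\]
The new path is admissible and stays at $\sigma$ for $s\le\varepsilon$. Deform
it with $\tau(s)=st$. Since
$e^{-2\lambda ts}\,(\theta')^2=\theta'/c_\varepsilon$, \eqref{eq:z} gives
$\int_0^1\Phi(\rho_s,z_s)\,ds\le\mathcal A/c_\varepsilon$. By
Lemma~\ref{lem:entropy}, $(\rho_s,w_s)$ has finite action, so it is an
admissible path from $\sigma$ to $S_t\mu$. Letting $\varepsilon\downarrow0$
and taking the infimum of $\mathcal A$, we obtain
\begin{equation}\label{eq:intEVI}
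W_h^2(S_t\mu,\sigma)+2t\,\Psi(S_t\mu)
\le\Big(\int_0^1e^{2\lambda tr}\,dr\Big)^{-1}W_h^2(\mu,\sigma)+2t\,\Psi(\sigma)\,.
\end{equation}
The factor on the right is $1-\lambda t+O(t^2)$. Subtract
$W_h^2(\mu,\sigma)$, divide by $2t$ and let $t\downarrow0$. Since
$S_t\mu\to\mu$ weakly and $\Psi$ is lower semicontinuous, this gives
\eqref{eq:EVI} at time $0$. By \eqref{eq:intEVI}, $S_t\mu$ is at finite
distance from $\sigma$. We may therefore replace $\mu$ by $S_t\mu$, which
gives \eqref{eq:EVI} at time $t$.
\end{proof}

\begin{remark}\label{rem:EVI}
In \cite[Theorem 7.2]{DNS12}, $\mu$ is taken at finite distance from $\gamma$.
By \eqref{eq:contraction}, so is $S_t\mu$, and $W_h(S_t\mu,\sigma)$ is then
either finite for all $t$ or infinite for all $t$. Our hypothesis
$W_h(\mu,\sigma)<\infty$ is thus just the condition under which that statement
has a meaning. Moreover, \eqref{eq:intEVI} shows that $\Psi(S_t\mu)<\infty$
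for $t>0$ and, applied to the pair $(S_t\mu,S_t\mu)$, that
\[
W_h^2(S_{t+\tau}\mu,S_t\mu)\le2\tau\,\big(\Psi(S_t\mu)-\Psi(S_{t+\tau}\mu)\big)\,.
\]
By the Cauchy-Schwarz inequality, $t\mapsto S_t\mu$ is locally absolutely
continuous for $W_h$ on $(0,\infty)$. Hence \eqref{eq:EVI} also holds with the
ordinary derivative for almost every $t$, and in the sense of distributions.
\end{remark}

\end{document}
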